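\documentclass[11pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\vep}{\varepsilon}
\newcommand{\Log}{\mathrm{Log}}
\newcommand{\Pow}{\mathrm{Pow}}
\newcommand{\la}{\lessapprox}

\title[Prime orbits in area-preserving flows]{Prime orbits and effective disjointness in smooth area-preserving flows on surfaces of any genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a prime number theorem for the minimal components of typical area-preserving flows on surfaces of any genus. For almost every time step $\tau$, averages along the times $\tau p$, $p$ prime, are asymptotic to ergodic averages, uniformly in the initial point. This covers both the mixing and the non-mixing flows with simple saddles. It also covers flows with degenerate saddles, for which the exceptional steps form a set of Hausdorff dimension zero. The main tool is a power saving bound, valid for every orbit, on correlations with an arbitrary bounded sequence. It is proved for special flows over almost every interval exchange transformation, under roofs with logarithmic or power singularities.
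\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

This paper studies individual orbits of smooth area-preserving flows on surfaces, observed along a sparse set of times. Together with unipotent flows, these are the basic examples of parabolic dynamics, and much of their recent theory asks how far they share the rigidity of unipotent flows. We consider the problem of equidistribution at prime times (see Section~\ref{sec:primes}) and prove for this purpose an effective form of disjointness (see Section~\ref{sec:effective}).

\subsection{Locally Hamiltonian flows}
Let $S$ be a closed connected orientable surface with a smooth area form. A smooth closed $1$-form $\eta$ is dual to a vector field $X$, whose flow $(\varphi_t)_{t\in\R}$ preserves area and is called \emph{locally Hamiltonian}. We assume that every zero of $\eta$ is a centre or a saddle. By a \emph{saddle of order $k\geq2$} we mean a zero near which, in suitable smooth coordinates, $\eta$ is the differential of a homogeneous polynomial of degree $k$ that changes sign and has no other critical point. Saddles of order two are \emph{simple} and the others are \emph{degenerate}. The latter include the multi-saddles $\operatorname{Im}(x+iy)^k$ and the stopping points $y(x^2+y^2)^l$.

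The surface splits into periodic components and finitely many \emph{minimal components}. We regard a minimal component $S'$ as a compact set and write $\mu$ for its normalized area. The word \emph{typical} refers to Katok's measure class: once the number and the types of the zeros are fixed, we exclude the forms whose relative periods lie in a Lebesgue null set.

Typical minimal flows with simple saddles are not mixing \cite{U2} and have singular spectrum \cite{FKU}. Minimal components become mixing in the presence of asymmetric saddle loops \cite{SK,U1,Rav} or of a degenerate saddle \cite{Ko}. In the asymmetric case Kanigowski, Ku\l aga-Przymus and Ulcigrai \cite{KKU}, extending \cite{FK}, established a version of Ratner's property of parabolic divergence and deduced mixing of all orders. (A positive answer to Rokhlin's multiple mixing question for all transformations has since been announced in \cite{OA}.) Disjointness of rescalings is known for several classes of these flows \cite{KLU,BU}. These results on joinings give no rates, and they do not describe orbits along sets of times of density zero.

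\subsection{Orbits at prime times}\label{sec:primes}
Averages along the primes converge at almost every point of any measure-preserving system \cite{Bo1,Wi}. Controlling them at \emph{every} point is a different problem. It has been solved for rotations by Vinogradov, for nilsystems \cite{GT}, for some symbolic systems \cite{MR,Bo2} and for analytic skew products \cite{KLR}. For horocycle flows, Sarnak and Ubis \cite{SU} proved non-concentration along the primes, and Forni, Kanigowski and Radziwi\l\l\ \cite{FKR} proved equidistribution along products of two primes for arithmetic lattices.

The closest result to ours is due to Kanigowski \cite{Ka}. He considers mixing flows on the torus with one degenerate fixed point and frequency in a dense $G_\delta$ set. He shows that prime averages over $[0,N]$ are asymptotic to ergodic averages along a subsequence of values of $N$, and asks for mixing systems with a full prime number theorem. Our main result gives this asymptotic for all $N$, for typical flows, in every genus and for every type of saddle.

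\begin{thm}\label{thm:main}
Let $S'$ be a minimal component of a typical locally Hamiltonian flow on a surface of any genus. There is a set $\mathcal E\subset(0,\infty)$ of Hausdorff dimension less than one such that, for every $\tau\notin\mathcal E$ and every continuous $g\colon S'\to\C$,
\[
\lim_{N\to\infty}\ \sup_{x\in S'}\ \bigg|\frac1{\pi(N)}\sum_{p\leq N}g(\varphi_{\tau p}x)-\frac1N\int_0^Ng(\varphi_{\tau t}x)\,dt\bigg|=0 .
\]
If $S'$ contains a degenerate saddle, then $\mathcal E$ can be taken of Hausdorff dimension zero.
\end{thm}

Here $p$ runs over the primes and $\pi(N)$ is their counting function. In particular, \emph{every equidistributed orbit remains equidistributed at prime times}. One cannot replace the ergodic average by $\mu(g)$, since some orbits converge to a saddle and others spend a positive proportion of time near one.

Multiplying $\eta$ by $\tau$ turns $\varphi_\tau$ into a time-one map. So the theorem applies to the time-one map of almost every flow on the ray through a typical form. We do not decide whether a prescribed step belongs to $\mathcal E$.

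\subsection{Effective disjointness}\label{sec:effective}
Theorem~\ref{thm:main} comes from an estimate in which the primes are replaced by any bounded weight. Fix a small closed neighbourhood $U$ of the fixed points. Let $D_t(x)$ be the length of the longest subinterval of $[0,t]$ during which the orbit of $x$ stays in $U$.

\begin{thm}\label{thm:effective}
In the setting of Theorem~\ref{thm:main} there are $c>0$ and $s<1$ with the following property. Let $(b_n)$ be a bounded sequence and let $g$ be a Lipschitz function on $S$. For every $\tau>0$ outside a set of Hausdorff dimension at most $s$, there is $C>0$ such that
\begin{equation}\label{eq:main}
\bigg|\sum_{n=1}^N b_n\big(g(\varphi_{\tau n}x)-\mu(g)\big)\bigg|\leq C\big(N^{1-c}+D_{\tau N}(x)\big)
\end{equation}
for all $x\in S'$ and $N\geq1$. If $S'$ contains a degenerate saddle, then $s>0$ can be taken arbitrarily small, with $c$ depending on $s$.
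\end{thm}

The term $D_{\tau N}(x)$ is clearly needed. It is $O(N^{1-c})$ for almost every $x$. For every point with this property, \eqref{eq:main} gives a prime number theorem with a power saving error. It also gives equidistribution along any prescribed set of integers with at least $N^{1-c/2}$ elements up to $N$. Much sparser sets, such as the squares, are beyond our method.

Theorem~\ref{thm:effective} is not a consequence of mixing or of Ratner's property, because its analogue is false for a compact horocycle flow $(h_t)$. Indeed, take $b_n=\overline{g(h_nx)}$ with $g\neq0$ of zero mean. The geodesic flow conjugates $h_1$ to $h_\tau$, so $(b_n)$ correlates with an orbit of $h_\tau$ for every $\tau$ close to $1$.

Both theorems are deduced from a result on special flows over interval exchange transformations (IETs). The terms in its statement are defined in Section~\ref{sec:special}. No asymmetry of the singularities is assumed.

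\begin{thm}\label{thm:special}
For almost every IET $T$ and every roof $f$ with at most logarithmic singularities or with power singularities, the special flow over $T$ under $f$ satisfies the conclusion of Theorem~\ref{thm:effective} for all admissible observables $g$. Here $D_t(x)$ denotes the longest time spent in a single fibre during $[0,t]$. For power singularities, $s>0$ can be taken arbitrarily small.
\end{thm}

\subsection{Outline and structure of the paper}
For one fixed orbit, cancellation for most $\tau$ follows from Plancherel's theorem. The difficulty is that the initial point may be chosen after $\tau$. We overcome it in two different ways, according to the strength of the shear.

For \emph{logarithmic} singularities we cut the orbit into blocks whose length is a small power of $N$. Up to small errors there are few different blocks, and for most $\tau$ the sequence $(b_n)$ correlates with one of them only at a sparse set of positions. We must show that no orbit can start its blocks at these positions. At a positive proportion of scales, a typical IET repeats the same tower many times in a row. Hence most starting times form translates of one generalized arithmetic progression, up to an error $O(\log^2N)$. The shear that produces mixing is contained in this error. The exponential sum over the progression has small $L^1$ norm, and this gives a bound that does not depend on the orbit.

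For \emph{power} singularities the error is a power of $N$, and we use the shear itself. Suppose that many orbits, with different steps, correlate with $(b_n)$. Pigeonholing over scales, we find among them a cluster of orbits that travel together for a long time while drifting apart in the flow direction. At some moment a single block of $(b_n)$ then correlates with many different translates of one orbit. These translates are almost orthogonal by mixing, which contradicts Bessel's inequality.

Several ingredients have earlier sources. Small $L^1$ norms of Riesz-type products were applied to the primes by Mauduit and Rivat \cite{MR} and by Bourgain \cite{Bo2}. Chaika \cite{Ch} used rigidity to prove that a given transformation is disjoint from almost every IET. The drift of nearby orbits is Ratner's mechanism \cite{Rat}, adapted to surface flows in \cite{FK,KKU}. Our mixing estimate follows Kochergin \cite{Ko} and Fayad \cite{Fa}.

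\smallskip
\noindent\textbf{Structure of the paper.} Section~\ref{sec:background} contains background material. Section~\ref{sec:DC} introduces our Diophantine condition and Section~\ref{sec:BS} collects estimates on Birkhoff sums. The two kinds of singularities are treated in Sections~\ref{sec:log} and~\ref{sec:pow}, and the three theorems are deduced in Section~\ref{sec:conclusions}.

\section{Background material}\label{sec:background}

\subsection{Special flows over IETs}\label{sec:special}
Let $T$ be an IET of $I=[0,1)$ with exchanged intervals $I_\alpha$ and irreducible combinatorial datum $\pi$. Let $\Delta(x)$ be the distance from $x$ to the endpoints of the $I_\alpha$, and put $\Delta_n(x)=\min_{|i|\leq n}\Delta(T^ix)$. The points with a given itinerary between times $-n$ and $n$ form an interval. There are $O(n)$ such intervals, and $\Delta_n$ is the distance to their endpoints. Thus, for $n\geq1$,
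\begin{equation}\label{eq:Deltan}
\{\Delta_n<\rho\}\ \text{ is a union of $O(n)$ intervals of total length $O(n\rho)$.}
\end{equation}
Moreover, if $|x-x'|<\Delta_n(x)$, then $T^ix'-T^ix=x'-x$ for $|i|\leq n$. We discard the countably many points whose orbit meets an endpoint.

\begin{defn}
Let $f$ be a function on $\{\Delta>0\}$ with $\inf f>0$. It has \emph{at most logarithmic singularities}, written $f\in\Log(T)$, if it is $C^1$ and $|f'|\leq C/\Delta$. It has \emph{power singularities} of exponent $\gamma\in(0,1)$, written $f\in\Pow_\gamma(T)$, if it is $C^2$, satisfies $-C\leq f''\leq C\Delta^{-2-\gamma}$, and satisfies $f''\geq C^{-1}\Delta^{-2-\gamma}$ on a one-sided neighbourhood of some endpoint.
\end{defn}

We write $S_rf=\sum_{0\leq i<r}f\circ T^i$, with the usual extension to $r<0$. The special flow $(\varphi_t)$ acts on $\Omega_f=\{(x,y):0\leq y<f(x)\}$ by moving points upwards at unit speed, with $(x,f(x))$ identified with $(Tx,0)$. It preserves the normalized area $\mu$. The \emph{fibre} over $x$ is $\{x\}\times[0,f(x))$.

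\begin{defn}
A bounded function $g\colon\Omega_f\to\C$ is \emph{admissible} if, for some $C$,
\begin{enumerate}[(a)]
\item $|g(\varphi_tz)-g(z)|\leq C|t|$ for all $z$ and $t$;
\item $|g(x,y)-g(x',y)|\leq C\rho^{-3}|x-x'|$ whenever $\Delta\geq\rho$ and $f>y$ on $[x,x']$.
\end{enumerate}
\end{defn}

\subsection{Locally Hamiltonian flows as special flows}\label{sec:reduction}
We recall the standard representation of a minimal component $S'$, for which we refer to \cite{Ko}, \cite{Rav} and \cite[Section 2.3]{KKU}. Choose a transverse segment $I$, parametrized by a multiple of $\int\eta$, whose first return map $T$ is an irreducible IET. Let $f$ be the return time. The map $(x,y)\mapsto\varphi_y(x)$ identifies the special flow with the flow on a dense full measure subset of $S'$. The lengths of the exchanged intervals can be taken among the period coordinates of $\eta$. So, for a typical flow, $T$ lies in any prescribed full measure set of IETs. This is the only use we make of typicality.

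The return arcs starting in $I_\alpha$ fill a strip whose sides consist of finitely many pieces of separatrices. In particular \emph{the return arcs have bounded length}, and $f$ is the sum of a piecewise smooth function and of finitely many passage times through sectors at the saddles. At a saddle of order $k$ with local Hamiltonian $H$, the passage time along $\{H=h\}$, $h>0$, is
\[
h^{2/k-1}\int_{\{H=1\}}V(h^{1/k}w)\,\frac{|dw|}{|\nabla H(w)|}
\]
up to a smooth term, where $V$ is the area density multiplied by a cutoff. Its second derivative is asymptotic to a positive multiple of $h^{2/k-3}$. Hence $f\in\Log(T)$ if all saddles in $S'$ are simple. Otherwise $f\in\Pow_\gamma(T)$ with $\gamma=1-2/k$, where $k$ is the largest order of a saddle in $S'$.

Lipschitz functions on $S$ are admissible. Property (a) is clear. For (b), let $Y$ be the vector field orthogonal to $X$ with $\eta(Y)=1$. Then $[X,Y]=uX$, with $|Y|\leq C|X|^{-1}$ and $|u|\leq C|X|^{-2}$. When the return arc of $x$ passes near a saddle, the local Hamiltonian is at least $\Delta(x)/C$ in absolute value on it. By homogeneity, $|X|\geq\Delta(x)/C$ along the arc. Up to a constant factor, $\partial_x\varphi_y(x)=Y+\beta X$, where $\beta$ is bounded at $y=0$ and $|\partial_y\beta|=|u|$. Since $f\leq C/\Delta$, we get $|\partial_x\varphi_y(x)|\leq C\Delta(x)^{-3}$ for $y\leq f(x)$.

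\subsection{Rauzy-Veech induction}
We use the basic properties of this algorithm, as presented in \cite{Yo}. It associates to almost every $T$ an infinite path in the Rauzy diagram and nested intervals $I^{(n)}$. The first return map to $I^{(n)}$ exchanges intervals $I^{(n)}_\alpha$, with lengths $\lambda^{(n)}_\alpha$ and return times $h^{(n)}_\alpha$. The \emph{floors} $T^iI^{(n)}_\alpha$, $0\leq i<h^{(n)}_\alpha$, are intervals that partition $I$, and each lies in one of the intervals exchanged by $T$.

A \emph{pass of level $n$ and type $\alpha$} is an orbit segment $x,Tx,\dots,T^{h^{(n)}_\alpha-1}x$ with $x\in I^{(n)}_\alpha$. For $n<n'$, a pass of level $n'$ is a concatenation of passes of level $n$. The sequence of their types depends only on its own type and on the path between $n$ and $n'$. The matrix $B$ of this path counts the passes of each type, and $\lambda^{(n)}=B\lambda^{(n')}$.

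Fix a loop $\Gamma_0$ at $\pi$ with positive matrix, and let $\nu$ be the largest column sum of this matrix. Let $\Gamma_1$ be the loop at $\pi$ made of top arrows. Its winner $\beta$ is the last letter of the top row. Its losers are the letters that follow $\beta$ in the bottom row, and there is at least one. Along $\Gamma_1^K$, the new pass of a loser type $\alpha$ is the old one followed by $K$ passes of type $\beta$. The other passes keep their itineraries.

\section{A Diophantine condition for IETs}\label{sec:DC}

\subsection{The condition and its measure}
Fix an integer $K\geq\max(2^{40},16\nu^2)$ and set $\Gamma=\Gamma_0\Gamma_0\Gamma_1^K\Gamma_0$.

\begin{defn}\label{def:DC}
An IET satisfies the \emph{run Diophantine condition} if its path contains a sequence of disjoint occurrences of $\Gamma$ with the following property. If $m_j$ is the level reached after the first copy of $\Gamma_0$ in the $j$-th occurrence, and $q_j=1/|I^{(m_j)}|$, then $(\log q_j)/j$ tends to a limit $\chi\in(0,\infty)$.
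\end{defn}

\begin{prop}\label{prop:full}
Almost every IET satisfies the run Diophantine condition.
\end{prop}
\begin{proof}
By Veech's theorem \cite{Ve}, the renormalization flow on zippered rectangles, whose time is $-\log|I^{(n)}|$, is ergodic for a finite absolutely continuous measure. The cylinder of $\Gamma$ is precompact, so it defines a cross-section of finite positive measure with integrable return time. Apply Birkhoff's theorem to this return time, and keep one occurrence out of every $|\Gamma|$ to make them disjoint.
\end{proof}

From now on $T$ satisfies this condition. We write $A\lesssim B$ for $A\leq CB$, and $A\asymp B$ for a two-sided bound. All constants and all terms $o(1)$ are uniform in the initial point of the orbit. The level $m_j$ is both preceded and followed by $\Gamma_0$, and $\sum_\alpha\lambda_\alpha^{(n)}h_\alpha^{(n)}=1$. Therefore
\begin{equation}\label{eq:balance}
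h^{(m_j)}_\alpha\asymp q_j,\qquad\lambda^{(m_j)}_\alpha\asymp1/q_j .
\end{equation}

\subsection{Distribution of orbits}
The next lemma is of a well-known kind (part (iii) goes back to Zorich \cite{Zo}), and we include its short proof.

\begin{lemma}\label{lem:orbit}
There is $\delta_0>0$ such that the number $v$ of visits of $x,\dots,T^{r-1}x$ to an interval $J$ satisfies:
\begin{enumerate}[\rm(i)]
\item $v\lesssim1+|J|\,r^{1+o(1)}$;
\item $v\geq1$ if $|J|\geq r^{-1+o(1)}$, for a suitable function $o(1)$ of $r$;
\item $\big|v-r|J|\big|\lesssim r^{1-\delta_0}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), take the least $j$ such that all heights of level $m_j$ exceed $r$. Then $q_j=r^{1+o(1)}$ and each floor is visited at most once, so \eqref{eq:balance} gives the bound. For (ii), take the largest $j$ such that all heights of level $m_{j+1}$ are at most $r/2$. The segment contains a pass of that level, so it visits every floor of level $m_j$.

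For (iii), let $B$ be the matrix between levels $m_j<m_{j'}$. It contains at least $j'-j$ factors equal to the matrix of $\Gamma_0$, which contracts the Hilbert metric uniformly. So every column of $B$ is within Hilbert distance $O(\varsigma^{j'-j})$ of $\lambda^{(m_j)}$, for some $\varsigma<1$. It follows that a pass of level $m_{j'}$ and length $h$ visits each floor $F$ of level $m_j$ exactly $(1+O(\varsigma^{j'-j}))h|F|$ times. The interval $J$ is a union of such floors, up to two of them. Choose $q_j=r^{1/4+o(1)}$ and $q_{j'}=r^{1/2+o(1)}$, and cut the orbit into passes of level $m_{j'}$.
\end{proof}

\subsection{Runs}
Let $m_j'=m_j+|\Gamma_0|$ be the level at which $\Gamma_1^K$ starts. We call \emph{$j$-run} each of the strings of $K$ passes of level $m_j'$ and type $\beta$ that $\Gamma_1^K$ appends to a loser. Given $j_0<j_1$, put $k=j_1-j_0$ and call the passes of level $m_{j_0}$ \emph{leaves}. The \emph{pattern} of a leaf is the set $\Sigma$ of those $j\in[j_0,j_1)$ for which it lies in a $j$-run. For $j\in\Sigma$, let $i_j\in\{0,\dots,K-1\}$ be the position in that run of the pass containing the leaf.

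\begin{lemma}\label{lem:runs}
In any pass of level $m_{j_1}$ the following hold.
\begin{enumerate}[\rm(i)]
\item The proportion of leaves with $|\Sigma|<k/2$ is at most $2^{-k}$.
\item The leaves with a given pattern $\Sigma$ split into families, each indexed by $(i_j)\in\{0,\dots,K-1\}^\Sigma$. Increasing $i_j$ by one within a family moves a leaf to the corresponding leaf in the next pass of its $j$-run.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $m_j'$ follows $\Gamma_0$, the numbers of leaves in two passes of level $m_j'$ differ by a factor at most $\nu$. A pass of the level at which the $j$-th copy of $\Gamma$ ends consists of at least one $j$-run and at most $\nu$ other passes of level $m_j'$. These other passes therefore contain a proportion at most $\nu^2/K$ of its leaves. By induction on the level, the leaves whose pattern misses a given set $\Sigma'$ have proportion at most $(\nu^2/K)^{|\Sigma'|}$. Summing over the sets with $|\Sigma'|>k/2$ gives at most $2^k(\nu^2/K)^{k/2}\leq2^{-k}$.

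For (ii), the passes of a $j$-run have the same internal decomposition and lie in the same pass of level $m_{j+1}$. Moving a leaf from one of them to another thus changes $i_j$ and preserves the pattern and the other positions. Moves at different $j$ commute, and the families are their orbits.
\end{proof}

\section{Birkhoff sums of roof functions with singularities}\label{sec:BS}

Let $f\in\Log(T)$ or $f\in\Pow_\gamma(T)$. In the first case we set $\gamma=1/2$, so that in both cases $f\lesssim\Delta^{-\gamma}$ and $|f'|\lesssim\Delta^{-1-\gamma}$. In particular
\begin{equation}\label{eq:holder}
\int_Ef\lesssim|E|^{1-\gamma}\quad\text{for measurable }E\subset I.
\end{equation}
Fix $\zeta\in(1,2)$ with $\gamma\zeta<1$. After rescaling time, $\int f=1$. We also fix an admissible $g$ with $|g|\leq1$ and $\mu(g)=0$, a sequence with $|b_n|\leq1$, and a compact interval $\cJ\subset(0,\infty)$ of steps. Implied constants may depend on $T$, $f$, $g$ and $\cJ$, but the exponents chosen below do not depend on $g$, $(b_n)$ or $\cJ$.

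\subsection{Close passages}
For an orbit segment of the flow, let $D$ denote the longest time that it spends in one fibre.

\begin{lemma}\label{lem:close}
\begin{enumerate}[\rm(i)]
\item If $\rho\lesssim1/r$ and $\Delta(T^ix)\geq\rho$ for $0\leq i<r$, then for fixed $p>0$, $p\neq1$,
\[
\sum_{0\leq i<r}\Delta(T^ix)^{-p}\lesssim r^{o(1)}(\rho^{-p}+r).
\]
\item A segment of duration $O(R)$ meets $O(1)$ fibres over $\{\Delta<R^{-\zeta}\}$.
\item Let $1/R\leq\rho\leq1$, and let $E$ be a union of $O(\rho R)$ intervals of total length $O(\rho)$. A segment of duration $O(R)$ spends time $\lesssim R^{1+o(1)}\rho^{1-\gamma}+R^{\gamma\zeta}+D$ over $E$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:orbit}(i), $r$ iterates visit $\{\Delta<u\}$ at most $O(1+ur^{1+o(1)})$ times. Summing over dyadic $u$ gives (i). A segment of duration $O(R)$ meets $O(R)$ fibres, which gives (ii).

In (iii), the fibres in (ii) contribute $O(D)$. Those with $R^{-\zeta}\leq\Delta<\rho$ contribute $O(R^{\gamma\zeta}+R^{1+o(1)}\rho^{1-\gamma})$, by the same dyadic sum. The remaining fibres over $E$ have height $O(\rho^{-\gamma})$, and Lemma~\ref{lem:orbit}(i) bounds their number by $O(\rho R^{1+o(1)})$.
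\end{proof}

The number of times $\tau n$, $\tau\in\cJ$, falling in a complete fibre is at most a constant times its height. So (iii) also bounds the number of these times spent over $E$.

\subsection{Nearby orbits and deviations}
\begin{lemma}\label{lem:compare}
Suppose that $x$ and $x'$ have the same itinerary between times $0$ and $i$, that $\Delta\geq\rho$ on $[T^ix,T^ix']$, and that $\varphi_t(x,0)$ lies over $T^ix$. Then
\begin{equation}\label{eq:compare}
|g(\varphi_t(x,0))-g(\varphi_t(x',0))|\lesssim|S_if(x)-S_if(x')|+\rho^{-3}|x-x'|.
\end{equation}
In particular, if $\Delta_n(x)\geq\rho$, $|x-x'|\leq\rho/2$ and $|i|\leq n$, the left side is $O(n\rho^{-3}|x-x'|)$.
\end{lemma}
\begin{proof}
Write $\varphi_t(x,0)=(T^ix,y)$. Since $|f'|\lesssim\rho^{-2}$ on $[T^ix,T^ix']$, there is $y'\in[0,y]$ with $y-y'\lesssim\rho^{-2}|x-x'|$ and $y'<f$ on this interval. Compare in turn the values of $g$ at $(T^ix,y)$, $(T^ix,y')$, $(T^ix',y')$ and $\varphi_t(x',0)$, using properties (a), (b) and (a).
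\end{proof}

\begin{lemma}\label{lem:dev}
There is $0<\delta\leq\min(1/4,1-\gamma\zeta)$ with the following property. Let $G=g$, or $G=(g\circ\varphi_s)\bar g$ with $0\leq s\leq R^\delta$. For a segment $\{\varphi_tz:t\in J\}$ with $|J|\leq R$, $R\geq2$,
\[
\Big|\int_JG(\varphi_tz)\,dt-|J|\,\mu(G)\Big|\lesssim R^{1-\delta}+D,
\]
and the number of fibres met is $|J|+O(R^{1-\delta}+D)$.
\end{lemma}
\begin{proof}
Put $\rho=R^{-\delta_0/10}$, $n=CR^\delta$ with $C$ large, and $E=\{\Delta_n<\rho\}$. Let $F(x)=\int_0^{f(x)}G(x,y)\,dy$ outside $E$, and $F=0$ on $E$. By Lemma~\ref{lem:compare} and \eqref{eq:Deltan}, $F$ has total variation $O(n\rho^{-4})$.

Suppose that the segment crosses $r$ complete fibres, the first of them over $x$. Its integral equals $S_rF(x)$, up to $O(D)$ and the time spent over $E$. Lemma~\ref{lem:orbit}(iii) and Koksma's inequality give $S_rF(x)=r\int F+O(n\rho^{-4}R^{1-\delta_0})$. By \eqref{eq:holder}, $\int F=\mu(G)+O((n\rho)^{1-\gamma})$. The time spent over $E$ is bounded by Lemma~\ref{lem:close}(iii). For $\delta$ small, the integral is therefore $r\mu(G)+O(R^{1-\delta}+D)$. The same argument with $G=1$ gives $|J|=r+O(R^{1-\delta}+D)$.
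\end{proof}

\subsection{The maximal correlation}
Call an orbit segment, or a pass, \emph{$N$-regular} if it stays over $\{\Delta\geq N^{-\zeta}\}$. Define
\[
M_N(\tau)=\sup\bigg|\sum_{n=n_1}^{n_2}b_n\,g(\varphi_{\tau n}z)\bigg|,
\]
where the supremum is over all $z\in\Omega_f$ and $1\leq n_1\leq n_2\leq N$ such that $\{\varphi_tz:\tau n_1\leq t\leq\tau n_2\}$ is $N$-regular. In the next two sections we show that $M_N(\tau)\leq N^{1-c}$ for all but few steps. There $N$ is large, $b_n$ is set to zero outside $[1,N]$, and $A\la B$ means $A\lesssim N^{o(1)}B$.

\section{Proof of the estimate for logarithmic singularities}\label{sec:log}

\begin{prop}\label{prop:log}
Let $f\in\Log(T)$. There is $c>0$ such that $\{\tau\in\cJ:M_N(\tau)>N^{1-c}\}$ can be covered by $O(N^{2-2c})$ intervals of length $N^{-2}$.
\end{prop}

\subsection{The exponential sum over a progression}
We write $e(u)=e^{2\pi iu}$ and $\widehat F(\theta)=\int F(t)e(-t\theta)\,dt$. We use two elementary facts. If $|c_n|\leq1$, then periodicity and Parseval's identity give
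\begin{equation}\label{eq:average}
\int_\cJ\Big|\sum_{n=1}^Nc_ne(\tau n\theta)\Big|^2d\tau\lesssim N\big(1+|\theta|^{-1}\big).
\end{equation}
If $\mathcal T\subset\R$ is finite and $1$-separated, then
\begin{equation}\label{eq:sieve}
\int_{-1}^1\Big|\sum_{t\in\mathcal T}e(t\theta)\Big|^2d\theta\lesssim|\mathcal T|.
\end{equation}

\begin{lemma}\label{lem:L1}
Let $Q_j\geq1$, $j\in\Sigma$, be finitely many real numbers with $Q_{j'}\geq KQ_j/2$ for $j<j'$. Then
\[
P_\Sigma(\theta)=\prod_{j\in\Sigma}\sum_{i=0}^{K-1}e(iQ_j\theta)\qquad\text{satisfies}\qquad\int_{-1}^1|P_\Sigma|\leq3K^{|\Sigma|/4}.
\]
\end{lemma}
\begin{proof}
The $j$-th factor is bounded by $E(Q_j\theta)$, where $E(u)=2K/(1+K\|u\|)$ and $\|u\|$ is the distance to $\mathbb Z$. We have $\int_0^1E\leq4\log K$, and $E$ varies by a factor at most $3$ on any interval of length $2/K$. Let $A_j$ be the largest mean of $\prod_{i\in\Sigma,\,i\geq j}E(Q_i\theta)$ over an interval of length $1/Q_j$.

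Let $j<j'$ be consecutive in $\Sigma$. Over an interval of length $1/Q_{j'}$, the integral of this product is at most $3A_{j'}$ times the integral of $E(Q_j\theta)$. An interval of length $1/Q_j$ is covered by adjacent intervals of this kind, of total length at most $2/Q_j$. Hence $A_j\leq24(\log K)A_{j'}\leq K^{1/4}A_{j'}$, and the lemma follows by induction.
\end{proof}

\subsection{Proof of Proposition \ref{prop:log}}
\textbf{Outline of the proof.} Step 1 arranges the starting times of the leaves in progressions. Step 2 bounds the contribution of each leaf by the value, at its starting time, of a function $\Psi$ that does not depend on the orbit. Step 3 estimates $\Psi$ on average in $\tau$, and Step 4 sums it over the progressions.

Put $c_1=(\log2)/(5\chi)$ and $a=\min(1/4,c_1/5)$. Let
\[
j_0=\lfloor a\log N/\chi\rfloor,\qquad j_1=\lfloor\log N/(2\chi)\rfloor,\qquad k=j_1-j_0,\qquad H=q_{j_0},\qquad\omega=H^{-\delta/4}.
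\]
Then $H=N^{a+o(1)}$, $q_{j_1}=N^{1/2+o(1)}$, and $2^{-k}\leq N^{-c_1}\leq H^{-4}$. In this proof regular means $N$-regular.

Regular fibres have height $O(\log N)$, so the duration of a regular leaf lies between $H/C$ and $CH\log N$. Suppose that $x,x'\in I^{(n)}_\alpha$ start regular passes. Since the floors are disjoint,
\begin{equation}\label{eq:var}
V(x,x'):=\sum_{0\leq i<h^{(n)}_\alpha}\int_{[T^ix,T^ix']}\frac{du}{\Delta(u)}\leq\int_{\{\Delta\geq N^{-\zeta}\}}\frac{du}{\Delta(u)}\lesssim\log N .
\end{equation}
Moreover $|S_rf(x)-S_rf(x')|\lesssim V(x,x')$ for $0\leq r\leq h_\alpha^{(n)}$.

\smallskip
\textbf{Step 1. Starting times.} For $j_0\leq j<j_1$, consider the pass of level $m_j'$ and type $\beta$ that starts at the midpoint of its base interval. This interval has length at least $1/q_{j+1}$, so the pass is regular. Let $Q_j$ be its duration. By \eqref{eq:var}, every regular pass of this level and type has duration $Q_j+O(\log N)$. The pass defining $Q_{j+1}$ contains a $j$-run, so $Q_{j+1}\geq KQ_j/2$. The numbers $Q_j$ depend neither on $\tau$ nor on the orbit.

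Take $z,n_1,n_2$ as in the definition of $M_N(\tau)$. We keep only the complete passes of level $m_{j_1}$ in this segment, and in them only the leaves whose pattern has $|\Sigma|\geq k/2$. By Lemma~\ref{lem:runs}(i), the number of discarded terms is $\la N^{1/2}+2^{-k}N$. There remain $O(N/H)$ leaves.

Let $t(\ell)$ be the time at which the leaf $\ell$ starts. By \eqref{eq:var}, increasing $i_j$ by one within a family increases $t(\ell)$ by $Q_j+O(\log N)$. If $\ell_0$ is the first leaf in the family of $\ell$, we obtain
\begin{equation}\label{eq:GAP}
|t(\ell)-\tilde t(\ell)|\lesssim\log^2N,\qquad\text{where }\ \tilde t(\ell)=t(\ell_0)+\sum_{j\in\Sigma}i_jQ_j .
\end{equation}
In particular the times $\tilde t(\ell)$ are $H/C$-separated.

\smallskip
\textbf{Step 2. Model blocks.} If $x$ starts a regular leaf, let $B_x(t)=g(\varphi_t(x,0))$ for $t$ in the duration of the leaf, and $B_x(t)=0$ otherwise. By \eqref{eq:var}, the set of such $x$ splits into $\la\omega^{-1}$ intervals on each of which $V\leq\omega$. Choose a point $x'$ in each interval, and let $\cB$ be the family of the corresponding functions $B_{x'}$.

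If $x$ and $x'$ lie in the same interval and $|t-t'|\leq\omega$, then
\begin{equation}\label{eq:model}
\sum_n|B_x(\tau n-t)-B_{x'}(\tau n-t')|\la\omega H .
\end{equation}
Indeed $|x-x'|\leq1/H$, so by \eqref{eq:compare} each term arising over $\{\Delta\geq H^{-1/4}\}$ is $O(\omega)$, except for $O(1)$ terms at the ends of the leaf. By Lemma~\ref{lem:orbit}(i), the number of other terms is $\la H^{3/4}$.

Fix a Schwartz function $w\geq0$ with $w\geq1$ on $[-1,1]$ and $\widehat w$ supported in $[-1,1]$. Define
\[
\Phi(t)=\sum_{B\in\cB}\Big|\sum_nb_nB(\tau n-t)\Big|^2,\qquad\Psi(s)=\int\Phi(t)\,w\Big(\frac{s-t}{\log^3N}\Big)dt .
\]
These functions depend on $\tau$, but not on $z$, $n_1$ or $n_2$. Let $Z(\ell)$ be the sum of $b_ng(\varphi_{\tau n}z)$ over the times $\tau n$ in the leaf $\ell$. By \eqref{eq:model}, $|Z(\ell)|^2\la\omega^2H^2+\Phi(t)$ whenever $|t-t(\ell)|\leq\omega$. Averaging over $t$ and using \eqref{eq:GAP},
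\begin{equation}\label{eq:leaf}
|Z(\ell)|^2\la\omega^2H^2+\omega^{-1}\Psi(\tilde t(\ell)).
\end{equation}

\smallskip
\textbf{Step 3. Averaging over the step.} We claim that
\begin{align}
\int_\cJ\int_\R\Psi(s)\,ds\,d\tau&\la\omega^{-1}H^{2-\delta}N,\label{eq:mass}\\
\int_\cJ|\widehat\Psi(\theta)|^2\,d\tau&\la H^7N\qquad\text{for }|\theta|\geq1/H.\label{eq:freq}
\end{align}
It suffices to prove both bounds for $\Phi$. By Plancherel's theorem,
\[
\int\Phi=\sum_{B\in\cB}\int|\widehat B(\theta)|^2\Big|\sum_nb_ne(\tau n\theta)\Big|^2d\theta .
\]
For $|\theta|\leq H^{-3/4}$, cut the support of $B$ into intervals of length $H^{1/2}$. The phase varies by $O(H^{-1/4})$ on each of them, so Lemma~\ref{lem:dev} gives $|\widehat B(\theta)|\la H^{1-\delta/2}$. These frequencies contribute $\la H^{2-\delta}N$ for each $B$. By \eqref{eq:average} and $\|B\|_2^2\la H$, the other frequencies contribute $\la H^{7/4}N$ after integration in $\tau$. This proves \eqref{eq:mass}.

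Expanding the square in the definition of $\Phi$ gives
\[
\widehat\Phi(\theta)=\sum_{|h|\leq CH\log N}c_h(\tau,\theta)\sum_nb_n\overline{b_{n+h}}\,e(-\tau n\theta),\qquad|c_h(\tau,\theta)|\la|\cB|H\la H^2 .
\]
Now \eqref{eq:freq} follows from the Cauchy--Schwarz inequality in $h$ and \eqref{eq:average}.

\smallskip
\textbf{Step 4. Summing over the leaves.} Fix a Schwartz function $v$ with $\widehat v=1$ on $[-1,1]$. Write $\Psi=\Psi_0+\Psi_1$, where $\Psi_0$ is the convolution of $\Psi$ with $H^{-1}v(\cdot/H)$. Since the times $\tilde t(\ell)$ are $H/C$-separated,
\[
\sum_\ell|\Psi_0(\tilde t(\ell))|\lesssim H^{-1}\int\Psi .
\]
The transform $\widehat\Psi_1$ is $O(|\widehat\Psi|)$ and is supported in $\{1/H\leq|\theta|\leq1\}$.

Fix a pattern $\Sigma$, and let $A(\theta)=\sum e(t(\ell_0)\theta)$, the sum being over the first leaves of the families with this pattern. By \eqref{eq:GAP}, $A(\theta)P_\Sigma(\theta)=\sum e(\tilde t(\ell)\theta)$, summed over all leaves with this pattern. Applying \eqref{eq:sieve} to both sums, we get
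\[
\int_{-1}^1|A|^2|P_\Sigma|\leq\Big(\int_{-1}^1|A|^2\Big)^{1/2}\Big(\int_{-1}^1|AP_\Sigma|^2\Big)^{1/2}\lesssim NK^{-|\Sigma|/2}.
\]
By Fourier inversion and the Cauchy--Schwarz inequality,
\[
\Big|\sum_{\ell\text{ of pattern }\Sigma}\Psi_1(\tilde t(\ell))\Big|\lesssim Y_\Sigma(\tau):=N^{1/2}K^{-|\Sigma|/4}\Big(\int_{1/H\leq|\theta|\leq1}|\widehat\Psi|^2|P_\Sigma|\,d\theta\Big)^{1/2}.
\]
The point is that $Y_\Sigma$ no longer depends on the orbit. By \eqref{eq:freq} and Lemma~\ref{lem:L1},
\[
\int_\cJ Y_\Sigma\,d\tau\la H^4NK^{-|\Sigma|/8}\leq H^4N4^{-k}.
\]
There are at most $2^k$ patterns, so $\int_\cJ\sum_\Sigma Y_\Sigma\la N$.

Together with \eqref{eq:leaf} and \eqref{eq:mass}, this bounds $\sum_\ell|Z(\ell)|^2$, for all $z,n_1,n_2$ at once, by a function of $\tau$ whose integral over $\cJ$ is
\[
\la\omega^2HN+\omega^{-2}H^{1-\delta}N+\omega^{-1}N\lesssim H^{1-\delta/2}N.
\]
Apply the Cauchy--Schwarz inequality to the $O(N/H)$ leaves and restore the discarded terms. We find that $M_N$ has a measurable majorant whose integral over $\cJ$ is $\la N^{1/2}+N^{1-c_1}+NH^{-\delta/4}$. This is $O(N^{1-3c})$ for some $c>0$.

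Finally, if $|\tau-\tau'|\leq N^{-2}$, then $M_N(\tau')\geq M_N(\tau)-O(1)$. To see this, drop the first and last terms of the sum, so that the new segment lies inside the old one, and use property (a). Divide $\cJ$ into equal intervals of length comparable to, and at most, $N^{-2}$. On each one that meets $\{M_N>N^{1-c}\}$ we have $M_N\geq N^{1-c}/2$ throughout. By Markov's inequality there are $O(N^{2-2c})$ of them. \qed

\section{Proof of the estimate for power singularities}\label{sec:pow}

In this section $f\in\Pow_\gamma(T)$, and $C_0$ is a large constant depending on $\inf f$ and $\cJ$.

\subsection{Shear and decay of correlations}
\begin{lemma}\label{lem:shear}
For $h$ large and $U\geq1$, the set $\{|S_hf'|<h^{1+\gamma}/U\}$ is a union of $O(h)$ intervals of total length at most $h^{o(1)}/U$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:orbit}(ii), every orbit of length $h$ has a point at which $f''\geq h^{2+\gamma-o(1)}$. Since $f''$ is bounded below, $S_hf''\geq h^{2+\gamma-o(1)}$. So on each of the $O(h)$ intervals of points with a common itinerary of length $h$, the function $S_hf'$ increases at least at this rate.
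\end{proof}

\begin{lemma}\label{lem:mixing}
There is $\delta_1>0$ such that $|\langle g\circ\varphi_t,g\rangle|\lesssim t^{-\delta_1}$ for $t\geq1$.
\end{lemma}
\begin{proof}
Let $t$ be large and $V=t^{\gamma/50}$. Let $U$ be a fixed positive power of $t$ with $U\leq t^{\zeta-1}$ and $U^4\leq V^{\delta/2}$. Set
\[
\rho=Vt^{-1-\gamma},\qquad R=VU^3,\qquad n=t^{1-\delta/2},\qquad t_0=\lfloor t\rfloor.
\]
For $z=(x,y)$ write $z+v=(x+v,y)$. Extend $g\circ\varphi_t$ and $\psi=\bar g\,1_{\{\Delta\geq1/U\}}$ by zero to the plane. By admissibility, $\|\psi(\cdot+v)-\psi\|_{L^1}\lesssim U^3\rho$ for $|v|\leq\rho$. With \eqref{eq:holder} this gives
\[
\langle g\circ\varphi_t,g\rangle=\int\psi(z)\Big(\frac1\rho\int_0^\rho(g\circ\varphi_t)(z+v)\,dv\Big)d\mu(z)+O(U^{\gamma-1}+U^3\rho).
\]
Write $\varphi_tz=(T^rx,y')$, and call $z$ good if
\begin{enumerate}[(1)]
\item $\Delta(x)\geq1/U$ and $y<f(x)-1/U$;
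\item $\Delta_{C_0t}(x)\geq1/(tU)$ and $\Delta_n(T^{t_0}x)\geq1/(nU)$;
\item $|S_{t_0}f'(x)|\geq t^{1+\gamma}/U$;
\item $\Delta_{C_0R}(T^rx)\geq R^{-\zeta}$.
\end{enumerate}
The other points have measure bounded by a negative power of $t$. This follows from \eqref{eq:Deltan}, \eqref{eq:holder} and Lemma~\ref{lem:shear}, using the invariance of $\mu$ for (4). It remains to bound the inner average at a good point.

By (2) and Lemma~\ref{lem:dev}, $|r-t_0|\leq n$. Put $Z=S_rf'(x)$. Lemma~\ref{lem:close}(i) gives $|Z-S_{t_0}f'(x)|\leq t^{o(1)}(nU)^{1+\gamma}$ and $|Z|\leq t^{o(1)}(tU)^{1+\gamma}$. In view of (3),
\[
V/(2U)\leq\rho|Z|\leq R .
\]
The same lemma gives $|S_rf''|\leq t^{o(1)}(tU)^{2+\gamma}$ on $[x,x+\rho]$. Hence $S_rf(x+v)-S_rf(x)=vZ+O(t^{-\gamma/2})$ for $0\leq v\leq\rho$. By (1) the point $z+v$ lies in $\Omega_f$, and
\[
\varphi_t(z+v)=\varphi_{y'-vZ+O(t^{-\gamma/2})}(T^rx+v,0).
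\]
By (4) and Lemma~\ref{lem:compare}, $g(\varphi_t(z+v))=g(\varphi_{t-vZ}z)+O(t^{-\gamma/2})$. Up to this error, the inner average is thus the mean of $g$ along a segment of duration $\rho|Z|$. On this segment $D\lesssim R^{\gamma\zeta}$, by (4). By Lemma~\ref{lem:dev} the mean is $O(R^{1-\delta}U/V)=O(V^{-\delta/2})$.
\end{proof}

\subsection{Few steps can correlate with a given sequence}
\begin{prop}\label{prop:pow}
For every $\vep\in(0,1)$ there is $c>0$ such that, for $N$ large, every $N^{-1/2}$-separated subset of $\{\tau\in\cJ:M_N(\tau)>N^{1-c}\}$ has fewer than $N^\vep$ elements.
\end{prop}

\textbf{Outline of the proof.} We argue by contradiction. Step 1 finds a time at which many of the correlating orbits are in general position. Step 2 extracts from them a cluster at a single scale. Step 3 shows that the orbits of the cluster are mostly displaced from one another in the flow direction, and Step 4 applies Bessel's inequality.

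\begin{proof}
We choose the parameters in the following order. Put $a=\gamma/10$ and $\kappa=\min(\vep/2,a/16)$. Take an integer $l_0\geq12/\delta$, then an integer $k_0$ large in terms of $l_0$, $\gamma$ and $\zeta$, and then an integer $k_1\geq6k_0/\vep$. Set
\[
\Lambda=N^{1/(2k_1)},\qquad L=\lceil\Lambda^{l_0}\rceil,\qquad m=\lceil\Lambda^\kappa\rceil,\qquad\xi=N^{-c}.
\]
Call a quantity \emph{negligible} if it is bounded by a negative power of $N$ whose exponent does not depend on $c$. Finitely many such quantities occur below. We choose $c<\vep/4$ so small that all of them are $o(\xi^5)$.

Suppose that $\tau_1,\dots,\tau_M$ are $N^{-1/2}$-separated, that $M\geq N^\vep$, and that $M_N(\tau_i)>\xi N$. Choose points $z_i$ and integer intervals $J_i\subset[1,N]$ witnessing these inequalities, and write $z_i(n)=\varphi_{\tau_in}z_i$.

\smallskip
\textbf{Step 1. A good starting time.} Put
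\[
\Xi_i(n)=\frac1L\Big|\sum_{0\leq l<L}b_{n+l}\,g(z_i(n+l))\Big|,\qquad A_i=\{n\in J_i:\Xi_i(n)\geq\xi/2\}.
\]
We have $\sum_{n\in J_i}\Xi_i(n)\geq\xi N-2L$, so $|A_i|\geq\xi N/3$. Say that $n\in A_i$ is good for $i$ if, writing $z_i(n)=(u,y)$, we have $f(u)\leq\Lambda$ and
\begin{equation}\label{eq:good}
|A_i\cap[n,n+R)|\geq\xi^2R,\qquad\Delta_{C_0R}(u)\geq\frac1{R\Lambda}\qquad\text{for all }R=\Lambda^k,\ k_0\leq k\leq k_1+3 .
\end{equation}
For a given $R$, an interval of length $R$ contains at most $\xi^2R$ elements of $A_i$ that violate the first inequality, as one sees by looking at the leftmost one. This excludes $O(\xi^2N)$ times in all. The conditions on $u$ exclude $\la N\Lambda^{\gamma-1}+N^{\gamma\zeta}$ times, by \eqref{eq:Deltan}, Lemma~\ref{lem:close}(iii) and regularity.

So at least $\xi N/4$ times are good for each $i$. Hence some $n_0$ is good for at least $\xi M/4$ indices. We keep only these indices and write $z_i(n_0)=(u_i,y_i)$.

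\smallskip
\textbf{Step 2. A cluster.} On the set of indices consider the metrics
\[
d_k(i,j)=\max\big(\Lambda^{k(1+\gamma)}|u_i-u_j|,\ \Lambda^k|\tau_i-\tau_j|\big).
\]
Let $\mathcal N(k)$ be the largest size of a $1$-separated set for $d_k$. Then $\mathcal N(k_0)\lesssim\Lambda^{3k_0}\leq N^{\vep/4}$, while $\mathcal N(k_1)\geq\xi M/4$ because $\Lambda^{k_1}=N^{1/2}$. Since $m^{k_1}\lesssim N^{\vep/4}$, there is $k\in[k_0,k_1)$ with $\mathcal N(k+1)\geq m\,\mathcal N(k)$.

The indices are covered by $\mathcal N(k)$ unit balls for $d_k$. One of these balls contains $m$ indices that are $1$-separated for $d_{k+1}$. After relabelling,
\begin{equation}\label{eq:cluster}
d_k(i,j)\leq2,\qquad d_{k+1}(i,j)\geq1\qquad(1\leq i<j\leq m).
\end{equation}
Put $R=\Lambda^{k+4}$ and $u=u_1$. Then
\begin{equation}\label{eq:close}
|u_i-u|\leq2\Lambda^8R^{-1-\gamma},\qquad|\tau_i-\tau_1|\leq2\Lambda^4/R .
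\end{equation}
As $k_0$ is large, \eqref{eq:good} shows that all the $u_i$ have the same itinerary up to time $C_0R$. For $r\leq C_0R$, Lemma~\ref{lem:close}(i) gives $|S_rf'|\la(R\Lambda)^{1+\gamma}$ and $|S_rf''|\la(R\Lambda)^{2+\gamma}$ on the convex hull of the $u_i$. Therefore
\begin{equation}\label{eq:taylor}
|S_rf(u_i)-S_rf(u)|\la\Lambda^{10},\qquad S_rf(u_i)-S_rf(u)=(u_i-u)S_rf'(u)+O(1),
\end{equation}
since the Taylor remainder is $\la\Lambda^{19}R^{-\gamma}$.

For an integer $0\leq n<R$, define $r=r(n)$ by $S_rf(u)\leq\tau_1n<S_{r+1}f(u)$, and set
\[
s_i(n)=\tau_in+y_i-S_rf(u_i),\qquad\text{so that}\qquad z_i(n_0+n)=\varphi_{s_i(n)}(T^ru+u_i-u,\,0).
\]
Call $n$ \emph{tame} if $f(T^ru)\leq\Lambda^{a/4}$ and $\Delta_{C_0L}(T^ru)\geq L^{-\zeta}$. Apply Lemma~\ref{lem:close}(iii) to the orbit of $(u,0)$, on which $D\lesssim(R\Lambda)^\gamma$. It shows that all but a negligible proportion of $n<R$ are tame. For tame $n$, \eqref{eq:close} and \eqref{eq:taylor} give $|s_i(n)|\leq\Lambda^{11}$.

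\smallskip
\textbf{Step 3. The orbits drift apart.} We claim that, for $i\neq j$,
\begin{equation}\label{eq:drift}
\#\{n<R\ \text{tame}:\ |s_i(n)-s_j(n)|\leq\Lambda^{1/2}\}\la\Lambda^{-a/4}R .
\end{equation}
For tame $n$ we have $s_i(n)-s_j(n)=\sigma(r(n))+O(1)$, where
\[
\sigma(r)=y_i-y_j+\frac{\tau_i-\tau_j}{\tau_1}\,S_rf(u)-(u_i-u_j)\,S_rf'(u).
\]
Each $r$ comes from $O(\Lambda^{a/4})$ tame times. So it is enough to show that the set $\mathcal L=\{0\leq r\leq C_0R:|\sigma(r)|\leq2\Lambda^{1/2}\}$ has $\la\Lambda^{-a/2}R$ elements.

The two non-constant terms of $\sigma$ might cancel at one scale, but they grow at different rates. For $h_0\in\{\lfloor\Lambda^{k+2}\rfloor,\lfloor\Lambda^{k+3}\rfloor\}$ put
\[
\beta_1=|\tau_i-\tau_j|\,h_0,\qquad\beta_2=|u_i-u_j|\,h_0^{1+\gamma}.
\]
By \eqref{eq:cluster}, $\max(\beta_1,\beta_2)\gtrsim\Lambda$. The ratio $\beta_2/\beta_1$ changes by a factor $\asymp\Lambda^\gamma$ between the two choices of $h_0$. We may therefore fix $h_0$ so that one of $\beta_1,\beta_2$ exceeds the other by a factor $\gtrsim\Lambda^{\gamma/2}$.

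For $h=h_0,2h_0,\dots,\lfloor\Lambda^{a/2}\rfloor h_0$, let
\[
E_h=\{\Delta_h<1/(h\Lambda^a)\}\cup\{|S_hf'|<\Lambda^{-a}h^{1+\gamma}\}.
\]
By \eqref{eq:Deltan} and Lemma~\ref{lem:shear}, this is a union of $O(h)$ intervals of total length $\la\Lambda^{-a}$. By Lemma~\ref{lem:orbit}(i), the number of $r\leq C_0R$ with $T^ru\in E_h$ is $\la h+\Lambda^{-a}R\lesssim\Lambda^{-a}R$. Discard these $r$, for all the listed values of $h$. This removes $\la\Lambda^{-a/2}R$ elements from $\mathcal L$.

For a remaining $r\in\mathcal L$, Lemma~\ref{lem:close}(i) and the definition of $E_h$ give
\[
\beta_1\lesssim|\tau_i-\tau_j|\,S_hf(T^ru)\la\Lambda^{a/2}\beta_1,\qquad\Lambda^{-a}\beta_2\leq|u_i-u_j|\,|S_hf'(T^ru)|\la\Lambda^{3a}\beta_2 .
\]
Since $3a<\gamma/2$, one of these two quantities dominates the other. Hence $|\sigma(r+h)-\sigma(r)|\gtrsim\Lambda^{1-a}$, and $r+h\notin\mathcal L$. Within each residue class modulo $h_0$, the remaining elements are thus at least $\Lambda^{a/2}h_0$ apart. Their number is $O(\Lambda^{-a/2}R+h_0)$, which proves \eqref{eq:drift}.

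\smallskip
\textbf{Step 4. Almost orthogonality.} The quantity $m^2\Lambda^{-a/4}$ is negligible. So all but a negligible proportion of $n<R$ are tame and satisfy $|s_i(n)-s_j(n)|>\Lambda^{1/2}$ for all $i\neq j$. By the first inequality in \eqref{eq:good}, one such $n$ has $n_0+n\in A_i$ for a set $\mathcal I$ of at least $\xi^2m/2$ indices.

Fix this $n$, and write $v=T^{r(n)}u$, $s_i=s_i(n)$ and $g_i(t)=g(\varphi_{t+s_i}(v,0))$. By tameness, \eqref{eq:close} and Lemma~\ref{lem:compare}, for $0\leq l<L$,
\[
|g(z_i(n_0+n+l))-g_i(\tau_1l)|\lesssim L^{1+3\zeta}\Lambda^8R^{-1-\gamma}+L\Lambda^4/R\lesssim1/\Lambda .
\]
Let $\omega=\xi/C$ with $C$ large, and define
\[
B=\omega^{-1}\sum_{0\leq l<L}\overline{b_{n_0+n+l}}\;1_{[\tau_1l,\,\tau_1l+\omega]}.
\]
Take inner products in $L^2[0,\tau_1L]$. Then $\|B\|^2\lesssim L/\xi$ and $\|g_i\|^2\lesssim L$. Since the $g_i$ are uniformly Lipschitz and $\Xi_i(n_0+n)\geq\xi/2$, we have $|\langle g_i,B\rangle|\geq\xi L/4$ for $i\in\mathcal I$.

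On the other hand, for $i\neq j$ we have $\Lambda^{1/2}<|s_i-s_j|\leq L^\delta$. By tameness, $D\lesssim L^{\gamma\zeta}$ on the segments defining the $g_i$. Lemmas~\ref{lem:dev} and~\ref{lem:mixing} give
\[
|\langle g_i,g_j\rangle|\lesssim(\Lambda^{-\delta_1/2}+L^{-\delta})L .
\]
Choose unimodular $\epsilon_i$ with $\langle\epsilon_ig_i,B\rangle\geq0$. Then
\[
\Big(\frac{|\mathcal I|\,\xi L}4\Big)^2\leq\|B\|^2\,\Big\|\sum_{i\in\mathcal I}\epsilon_ig_i\Big\|^2\lesssim\frac{L^2}\xi\Big(|\mathcal I|+|\mathcal I|^2(\Lambda^{-\delta_1/2}+L^{-\delta})\Big).
\]
As $|\mathcal I|\geq\xi^2m/2$, it follows that $\xi^5\lesssim m^{-1}+\Lambda^{-\delta_1/2}+L^{-\delta}$. The right side is negligible, which is a contradiction.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

\begin{proof}[Proof of Theorem \ref{thm:special}]
By Proposition~\ref{prop:full} we may assume the run Diophantine condition. We may also normalize $f$, $g$ and $(b_n)$ as in Section~\ref{sec:BS}. Consider the set of $\tau$ such that $M_N(\tau)>N^{1-c}$ for infinitely many powers of two $N$. Exhaust $(0,\infty)$ by countably many intervals $\cJ$ and sum the covers over these $N$. In the logarithmic case, Proposition~\ref{prop:log} shows that the set has Hausdorff dimension at most $1-c$. In the power case, Proposition~\ref{prop:pow} shows that it has dimension at most $2\vep$.

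Take $\tau$ outside this set. Given a large $N$, let $N'\in[N,2N)$ be a power of two. By Lemma~\ref{lem:close}(ii), the orbit of any $z$ up to time $\tau N$ splits into boundedly many pieces, each of which is either $N'$-regular or contained in a single fibre. A piece of the first kind contributes $O(N^{1-c})$ to the sum in \eqref{eq:main}. A piece of the second kind contributes $O(1+D_{\tau N}(z))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:effective}]
By Section~\ref{sec:reduction}, Theorem~\ref{thm:special} applies to the special representation of $S'$, and $g$ is admissible. We only have to compare the two meanings of $D_t$.

Choose a neighbourhood $U'$ of the fixed points whose closure lies in the interior of $U$. A return arc has bounded length. So it spends bounded time outside $U'$, and only boundedly many of its maximal stays in $U$ meet $U'$. The time spent in one fibre during $[0,t]$ is therefore $O(1+D_t(x))$, with $D_t$ as in Section~\ref{sec:effective}.

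This proves \eqref{eq:main} on a dense subset of $S'$. Its left side is continuous in $x$, and $D_t$ is upper semicontinuous because $U$ is closed. Hence it holds on all of $S'$.
\end{proof}

The claim made after Theorem~\ref{thm:effective} follows from the Borel--Cantelli lemma. For almost every $x\in I$ one has $\Delta(T^ix)\geq i^{-\zeta}$ for all large $i$. If $U$ is disjoint from $I$, this gives $D_t=O(t^{\gamma\zeta})$, and we may assume that $c\leq1-\gamma\zeta$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $(b_n)$ be the indicator function of the primes. It suffices to treat a countable dense family of Lipschitz functions $g$, and we may assume that $\mu(g)=0$. Take $\tau$ outside the exceptional sets constructed above for these functions. Their union has dimension less than one. If there is a degenerate saddle, its dimension is at most $2\vep$, where $\vep>0$ is arbitrary. So in that case the set of steps for which the theorem fails has dimension zero.

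By continuity it is enough to prove a uniform bound for $x$ in the image of $\Omega_f$. Put $G(t)=g(\varphi_{\tau t}x)$, and split $[0,N]$ into boundedly many intervals $J$ as in the proof of Theorem~\ref{thm:special}. We claim that on each of them
\begin{equation}\label{eq:last}
\sum_{p\in J}G(p)=\frac1{\log N}\int_JG(t)\,dt+o\Big(\frac N{\log N}\Big),
\end{equation}
uniformly in $x$ and $J$. On a regular piece the sum is $O(N^{1-c})$, and the integral is $O(N^{1-\delta})$ by Lemma~\ref{lem:dev}. On a piece contained in one fibre, $G$ has uniformly bounded variation, because $g$ is Lipschitz and the return arcs have bounded length. By the prime number theorem, $\pi(t)-t/\log N=o(N/\log N)$ uniformly for $t\leq N$, so \eqref{eq:last} follows by partial summation. Adding the pieces and dividing by $\pi(N)$ completes the proof.
\end{proof}

\end{document}
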